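\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\F{\mathbb F}\def\P{\mathbb P}
\def\Y{\mathcal Y}
\def\Tr{{\rm Tr}}\def\Pic{{\rm Pic}}\def\dist{{\rm dist}}
\def\re{{\rm Re}\,}\def\im{{\rm Im}\,}
\def\pf{\noindent{\bf Proof: }}
\def\qed{\hfill\rule{6pt}{6pt}\bigskip}

\title{K3 automorphisms and the Betti numbers of complex threefolds
with $c_1=c_2=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We determine the possible Betti numbers of compact complex threefolds with
$b_1=0$ whose first two real Chern classes vanish:

\medskip
{\it Every value of $b_2$ occurs together with every even value of $b_3$, and it
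does so on a threefold without non-constant meromorphic functions.}
\medskip

This solves the case $b_1=0$ of a problem of Peternell, in its stronger form. The
examples carry a $\C^*$-action. They are built from an automorphism of a K3
surface and a chain of curves, by replacing elliptic orbits with Hopf surfaces.
\end{abstract}

\section{Introduction}

\subsection{The main result}

Let $X$ be a compact connected complex threefold such that
\begin{equation}\label{chern}
c_1(X)=0\ ,\quad c_2(X)=0\quad\hbox{in }H^*(X,\R)\ .
\end{equation}
If $X$ is K\"ahler, Yau's theorem shows that it is finitely covered by a torus, so
its Betti numbers are bounded. Peternell \cite[Problem 6.3]{Pe} asks which Betti
numbers are possible without the K\"ahler assumption. He also proposes a stronger
form of the problem, in which the algebraic dimension $a(X)$ is required to vanish.

By Poincar\'e duality $b_3$ is even. We show that, when $b_1=0$, there is no other
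restriction.

\begin{thm}\label{main}
For all integers $p,q\geq 0$ there exists a compact complex threefold $X$ which
satisfies (\ref{chern}) and
$$a(X)=0\ ,\quad b_1(X)=0\ ,\quad b_2(X)=p\ ,\quad b_3(X)=2q\ .$$
\end{thm}

The theorem says nothing about the case $b_1>0$ of the problem, which we leave open.

\subsection{Earlier constructions}

The classical examples satisfying (\ref{chern}) have special Betti numbers. A
compact quotient of $SL_2(\C)$ has $a=0$ and can have large $b_2$, but it has
$b_1=b_2$ and $b_3=2$. The complex structures on connected sums of copies of
$S^3\times S^3$ \cite{LT} have $b_2=0$.

The first complex structures on $S^6$ are due to Alp\"oge and Claude \cite{Al}. In
Engel's description \cite{En} one divides a $\C^*$-bundle over an elliptic surface
by the lift of a translation, completes the quotient by Mumford's method \cite{Mu},
and performs logarithmic transformations. The result has $a=1$. The recent preprint
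\cite{K3S} uses a K3 automorphism of positive entropy, and obtains complex
structures with $a=0$ on $S^6$ and on all connected sums of copies of
$S^3\times S^3$. Thus {\it the case $p=0$ of Theorem \ref{main}, and the use of K3
automorphisms for this purpose, are already in \cite{K3S}}.

Peternell \cite[section 6.B]{Pe} observed that, if a complex six-sphere with $a=0$
contains a smooth divisor, then its cyclic branched covers of degree $m$ satisfy
(\ref{chern}) and have $c_3=2m$, $b_2\geq m-1$. Our construction for $p>q$ is
related to these covers. The new content of Theorem \ref{main} is that $b_2>0$ and
$b_3$ can be prescribed exactly and independently. We give complete proofs, and we
use no result of \cite{Al}, \cite{En}, \cite{K3S} or \cite{Pe}.

Three further ingredients come from the literature. The K3 surface is obtained by
McMullen's method of twisting and gluing lattices \cite{Mc}. Lemma \ref{normal} is
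a version, with an extra $\C^*$-variable, of the realization of a germ as the
holonomy of a saddle singularity \cite{PY}, \cite{RR}. The underlying topological
operation is surgery on a mapping torus, as in \cite{CS}.

\subsection{The strategy of the proof}

The input of the construction is the following.

\begin{df}\label{chain}
A {\rm chain of length $m\geq1$} consists of a projective K3 surface $S$, an
automorphism $h$ of $S$, line bundles $L_0,\dots,L_m$ and smooth connected curves
$C_0,\dots,C_{m-1}$ on $S$, such that
\begin{enumerate}
\item $1$ is not an eigenvalue of $h^*$ on $H^2(S,\R)$,
\item $L_{j+1}\simeq L_j(C_j)$ and $L_m\simeq h^*L_0$,
\item $L_0^2=L_1^2=\dots=L_m^2$.
\end{enumerate}
\end{df}

A chain defines a compact threefold $Y$ with a $\C^*$-action (section \ref{secY}).
The quotient $Y/S^1$ is the mapping torus of $h$, and the fixed locus is the
disjoint union of the $C_j$. A periodic orbit of $h$ which avoids the curves gives
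an elliptic curve in $Y$. We replace $r\geq1$ of these by Hopf surfaces (section
\ref{secX}). The resulting threefold has $a=0$, $b_1=0$ and
\begin{equation}\label{betti}
b_2=(r-1)+(m-1)\ ,\qquad b_3=2(r-1)+2\sum_j{\rm genus}(C_j)\ .
\end{equation}
Each replacement depends on an integer, and these integers can be adjusted so that
$c_1=0$. Condition 3 gives $c_2=0$.

We therefore need chains of length one with a curve of any genus, and chains of
any length made of rational curves. Both are found on a single K3 surface (section
\ref{secK3}). The long chains come from powers of one automorphism. Infinitely
many of these powers violate condition 1, because an automorphism of a projective
K3 surface has finite order on the transcendental lattice. We correct them with an
involution which fixes $L_0$.

\section{Background material}

\subsection{K3 surfaces}\label{K3}

We use the following standard facts \cite{Hu}. A {\it root} is a class of square
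$-2$ in $\Pic(S)$.

Let $\Lambda$ be an even unimodular lattice of signature $(3,19)$, and let
$\omega\in\Lambda_\C$ satisfy $\omega^2=0$, $\omega\cdot\bar\omega>0$. There is a
K3 surface $S$ with an isometry $H^2(S,\Z)\simeq\Lambda$ such that
$H^{2,0}=\C\omega$. If $v\in\Pic(S)_\R$ has $v^2>0$ and is orthogonal to no root,
the isometry can be chosen so that $v$ is K\"ahler. By the Torelli theorem, a Hodge
isometry which maps some K\"ahler class to a K\"ahler class comes from an
automorphism.

Up to sign, a root is effective. A class in the closed positive cone is nef if it
is non-negative on the effective roots. A class in the open positive cone is ample
if it is positive on them. Every class of positive square is mapped to a nef class
by an isometry of $\Pic(S)$. A primitive nef class of square $0$ is represented by a
smooth elliptic curve. By Saint-Donat's theorem, a nef class $D$ with $D^2>0$ is
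represented by a smooth connected curve, unless there is a class $E$ with $E^2=0$
and $E\cdot D=1$.

\subsection{Periodic orbits avoiding a curve}

\begin{lm}\label{orbits}
Let $h$ be an automorphism of a projective K3 surface $S$ satisfying condition 1 of
Definition \ref{chain}. Then $h$ has no periodic curve. For every curve $C\subset S$
it has infinitely many periodic orbits of saddle type which do not meet $C$.
\end{lm}
\pf The sum of the curves in a periodic orbit would be a non-zero invariant class.
An automorphism of zero entropy fixes a non-zero nef class, so $h$ has positive
entropy. By \cite{Ca} it preserves an ergodic hyperbolic probability measure
$\mu=T^+\wedge T^-$, where $T^\pm$ are closed positive currents with continuous
local potentials. By the Chern--Levine--Nirenberg inequality, $\log\dist(\cdot,C)$
is $\mu$-integrable.

Katok's closing lemma (\cite{Ka}, \cite[section 15.1]{BP}) gives a set $B$ of
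positive measure and $\chi>0$ with the following property. Given $\varepsilon>0$,
if $x\in B$ and $h^nx\in B$ are close enough, there is a hyperbolic point
$x'=h^nx'$ such that
$$\dist(h^kx,h^kx')\leq\varepsilon e^{-\chi\min(k,n-k)}\ ,\quad 0\leq k\leq n\ .$$
By the Borel--Cantelli lemma there are $c>0$ and $B'\subset B$ of positive measure
such that $\dist(h^kx,C)\geq ce^{-\chi|k|}$ for all $x\in B'$, $k\in\Z$. Take
$\varepsilon=c/2$, and use Poincar\'e recurrence to find $x,h^nx\in B'$ close to
each other. The orbit of $x'$ avoids $C$. It is of saddle type because $h$ preserves
a volume form. To obtain a new orbit, enlarge $C$ so that it meets those already
found.
\qed

\section{A K3 surface with many chains}\label{secK3}

\subsection{Two lattices}

Let $\lambda>1$ be the Salem number with $\lambda^4-\lambda^3-\lambda^2-\lambda+1=0$.
Write $x\mapsto\bar x$ for the involution $\lambda\mapsto\lambda^{-1}$ of
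$\Q(\lambda)$, and put $y=\lambda+\lambda^{-1}$. Then $\lambda-1$ is a unit, and
$$y^2=y+3\ ,\quad\lambda^2+\lambda^{-2}=y+1\ ,\quad\lambda^3+\lambda^{-3}=y+3\ .$$
The conjugates of $y$ are $y_\pm=(1\pm\sqrt{13})/2$. Let $\zeta$ be a primitive
54th root of unity, and $s=\zeta+\zeta^{-1}$. We define lattices $N=\Z[\lambda]$ and
$T=\Z[\zeta]$ by
$$x\cdot x'=\Tr_{\Q(\lambda)/\Q}\Big(\frac{y+7}{2y-1}\,x\bar x'\Big)\ ,\qquad
x\cdot x'=\Tr_{\Q(\zeta)/\Q}\Big(\frac{(s^2-s-3)(s+1)}{9(s+2)^5}\,x\bar x'\Big)\ .$$
Multiplication by $\lambda$, respectively $\zeta$, is an isometry.

In $N$ one finds $\lambda^i\cdot\lambda^j=2,8,9,11$ for $|i-j|=0,1,2,3$. The two
conjugates of $y$ give an orthogonal decomposition $N_\R=N_+\oplus N_-$, with $N_+$
of signature $(1,1)$ and $N_-$ negative definite. If $x\bar x=\alpha+\beta y$, then
\begin{equation}\label{square}
x\cdot x=2(\alpha+8\beta)\ ,\qquad
x_+\cdot x_+=\frac{2(y_++7)}{\sqrt{13}}\,(\alpha+\beta y_+)\ .
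\end{equation}

\begin{lm}\label{glue}
There is an even unimodular lattice $\Lambda$ of signature $(3,19)$ in which $N$
and $T$ are the orthogonal complements of each other, and to which the isometry
$(\lambda,\zeta)$ extends.
\end{lm}
\pf By Euler's formula for the dual of a monogenic order,
$N^\vee=[(y+7)(\lambda-\lambda^{-1})]^{-1}N$. Since $\lambda-1$ is a unit,
\begin{equation}\label{disc}
N^\vee/N\simeq\F_{53}[t]/(t^2+7t+1)\ \oplus\ \F_3[t]/(t+1)\ ,
\end{equation}
where $t$ stands for the isometry. The first summand is the field $\F_{53^2}$.

Let $\mathfrak p=(1+\zeta)$. Then $(3)=\mathfrak p^{18}$, $(s+2)=\mathfrak p^2$, the
different of $\Q(\zeta)$ is $\mathfrak p^{45}$, and $s+1$ is a unit. The minimal
polynomial of $s$ takes at $y$ the value $\lambda^9+\lambda^{-9}-1=37y+47$. This
number has norm $-3\cdot53$ and is divisible by $y+7$. Hence
$(s^2-s-3)=\mathfrak p^2\mathfrak q$ with $\mathfrak q=(53,s+7)$, and
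$T^\vee=(\mathfrak p\mathfrak q)^{-1}$. So $T$ is integral, and $T^\vee/T$ is again
the module (\ref{disc}). The lattice $T$ is even because $1-\zeta$ is a unit. The
product $(s^2-s-3)(s+1)$ is positive only at the conjugates of $s$ which lie in
$(y_-,-1)$. The only such conjugate is $2\cos(19\pi/27)$, so $T$ has signature
$(2,16)$.

It remains to find a $t$-equivariant anti-isometry of the discriminant groups,
since its graph then defines $\Lambda$. The non-degenerate $t$-invariant symmetric
forms on $\F_{53^2}$ are the $\Tr(cx\bar x')$ with $c\in\F_{53}^*$. They are all
equivariantly isomorphic, because the norm map is surjective. This settles the
53-parts. The signatures $-2$ and $-14$ add up to $0$ modulo 8. By Milgram's
formula the Gauss sums of the two forms on $\F_3$ therefore have product 1, so these
forms are opposite.
\qed

We will need three elements of $N$:
$$\sigma=\lambda(3-2\lambda+2\lambda^3)\ ,\quad
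\ell=-3-3\lambda+2\lambda^2+5\lambda^3\ ,\quad e=1-\lambda+2\lambda^2\ .$$
Direct computation gives
\begin{equation}\label{comp}
\begin{gathered}
(\lambda-1)\ell=\sigma\ ,\qquad\sigma\bar\sigma=31-4y\ ,\qquad e\bar e=8-y\ ,\\
e\bar\ell-\bar e\ell=-2(4y+9)(\lambda-\lambda^{-1})\ .
\end{gathered}
\end{equation}
Thus $\sigma\cdot\sigma=-2$ and $e\cdot e=0$. The products of $e$ with
$1,\lambda,\lambda^2,\lambda^3$ are $12,22,5,18$. In particular $e\cdot\ell=-2$, and
$e$ lies in a hyperbolic plane $U\subset N$.

The complement of any hyperbolic plane in $N$ is even, negative definite of rank 2,
with discriminant group (\ref{disc}). Its form is therefore divisible by 53, and it
is isomorphic to $A_2(-53)$. So
\begin{equation}\label{UA}
N\simeq U\oplus A_2(-53)\ ,\qquad e^\perp/\Z e\simeq A_2(-53)\ .
\end{equation}

\begin{lm}\label{roots}
If $x\in N$ and $x\cdot x=-2$, then
$x_+\cdot x_+\geq\sigma_+\cdot\sigma_+>e_+\cdot e_+>0$.
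\end{lm}
\pf By (\ref{square}), $x\bar x=8k-1-ky$ for an integer $k$. This number is positive
at $y_-$, so $k\geq1$. By (\ref{square}) and (\ref{comp}) it suffices to exclude
$k=1,2,3$.

If $k=1$, the ring $\Z[\lambda]/(x)$ has order 39. But the minimal polynomial of
$\lambda$ is $(t^2-7t+1)^2$ modulo 13, and has no root in $\F_{13}$.

Modulo 3 this polynomial is $(t^2+1)(t+1)^2$. If $k=2$, then $x\bar x$, and hence
$x$, vanishes in $\F_9=\Z[\lambda]/(3,\lambda^2+1)$. But $x$ has norm 183, which is
not divisible by 9. If $k=3$, reduction modulo $(3,\lambda+1)$ would make $2$ a
square in $\F_3$.
\qed

\subsection{The surface and its curves}

\begin{pr}\label{surface}
There is a projective K3 surface $S$ with $H^2(S,\Z)=\Lambda$ and $\Pic(S)=N$, which
has the following properties.
\begin{enumerate}
\item The isometry $(\lambda,\zeta)$ is induced by an automorphism $g$.
\item Up to sign, $\sigma$ is the class of a smooth rational curve, and $e$ is nef.
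\item $S$ contains smooth connected curves of every genus.
\item There is an automorphism $\iota$ which acts by $+1$ on $\Pi=\Z e+\Z\ell$ and
by $-1$ on the orthogonal complement of $\Pi$ in $\Lambda$.
\end{enumerate}
\end{pr}
\pf 1. Take for $\omega$ an eigenvector of $\zeta$ in the complexified positive
plane of $T$. Since $\zeta$ acts irreducibly on $T_\Q$, the resulting surface has
$\Pic(S)=N$. Let $Q$ be a component of the cone of vectors of positive square in
$N_+$. By Lemma \ref{roots} no root is orthogonal to a vector of $Q$, so we can
assume that $Q$ consists of K\"ahler classes. Our isometry preserves $Q$, and the
Torelli theorem applies.

2. The class $C$ of an irreducible curve has $C_+\in Q$. This follows from Lemma
\ref{roots} if $C^2=-2$, and from $C_-\neq0$ if $C^2\geq0$. Write the effective root
$\pm\sigma$ as a sum of irreducible curves. One of them, say $C$, is a root. If there
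were another summand, we would get $\sigma_+\cdot\sigma_+>C_+\cdot C_+$,
contradicting Lemma \ref{roots}.

Let $e'=\pm e$ with $e'_+\in Q$, and let $x$ be an effective root. Put
$a=e_+\cdot e_+$ and $b=x_+\cdot x_+$, so that $a<b$. The Cauchy--Schwarz inequality
in $N_-$ and its reverse in $Q$ give
$$e'\cdot x\geq\sqrt{ab}-\sqrt{a(b+2)}>-\sqrt{a/b}>-1\ .$$
Hence $e'$ is nef.

3. The genera 0 and 1 are provided by 2. By section \ref{K3} it is enough to find,
for each $d\geq1$, a class $D$ with $D^2=2d$ such that no isotropic $E$ has
$E\cdot D=1$. Using (\ref{UA}), write classes as $(x_1,x_2,w)$, with square
$2(x_1x_2-53\,n(w))$, where $n(w)=w_1^2+w_1w_2+w_2^2$.

For $d\geq3$ take $D=(2,x_2,w)$, with $n(w)\in\{0,1\}$ and $2x_2=d+53\,n(w)$. Put
$f=(0,1,0)$, and suppose that $E$ exists. With $a=E\cdot f$, the Gram determinant of
$D,E,f$ is $4a-2da^2$. It is non-negative by the Hodge index theorem, so $a=0$. Then
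$E$ is a multiple of $f$ and $E\cdot D$ is even, a contradiction.

For $d\leq2$ note that, if $E$ exists, $D$ and $E$ span a hyperbolic plane, so that
$D^\perp\simeq\langle-2d\rangle\oplus A_2(-53)$. For $d=1$ take $D=(6,9,w)$ with
$n(w)=1$; it is orthogonal to the class $(2,-3,0)$ of square $-12$. For $d=2$ take
$D=(5,170,w)$ with $n(w)=16$; it is orthogonal to the class $(1,-34,0)$ of square
$-68$. These values are not represented by $\langle-2d\rangle\oplus A_2(-53)$.

4. The form on $\Pi$ is twice a unimodular form. The stated involution is therefore
integral on $\Lambda$, and it is a Hodge isometry. We show that it fixes an ample
class. Choose $v\in\Pi$ with $v\cdot e'=2$ and $v^2>8$. An effective root $x$ has
$x\cdot e'\geq1$, by 2. and (\ref{UA}). If $x\cdot v\leq0$, then $x$ is orthogonal
to $v'=v+te'$ for some $t\geq0$. The Gram determinant of $x,e',v'$ is then
$8-(x\cdot e')^2v'^2<0$, which contradicts the Hodge index theorem. So $v$ is ample.
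\qed

\subsection{Existence of chains}

\begin{pr}\label{chains}
There exist chains of length one whose curve has any given genus. There exist chains
of any given length whose curves are all rational.
\end{pr}
\pf Let $C\subset S$ be a smooth connected curve. Since $\lambda-1$ is a unit, there
is a line bundle $L$ with $g^*L\simeq L(C)$. Put $L_j=(g^j)^*L$, $C_j=g^{-j}(C)$ and
$h=g^m$. This is a chain of length $m$ whenever $54\nmid m$. By Proposition
\ref{surface} only the second statement with $54\mid m$ remains to be proved.

Take $C=\pm\sigma$, so that $L=\pm\ell$. Keep the same $L_j$ and $C_j$, but define
$h$ by $h^*=(g^*)^m\iota^*$. Conditions 2 and 3 still hold, because $\iota^*L=L$. On
$T$ we have $h^*=-1$. Suppose that $h^*x=x$ for some $x\in N_\Q\setminus\{0\}$. Then
$\iota^*x=\lambda^{-m}x$, so
$$0\neq(1+\lambda^{-m})x\in\Pi_\Q\ ,\qquad(1-\lambda^{-m})x\perp\Pi\ .$$
Put $c=(\lambda^m-1)/(\lambda^m+1)$. Since $\bar c=-c$, the form $(ca)\cdot b$ is
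alternating in $a,b$. We have just seen that it is degenerate on the plane $\Pi_\Q$,
so $(ce)\cdot\ell=0$. By (\ref{comp}) this means that the element
$$\Theta=(y+7)(4y+9)(\lambda-\lambda^{-1})\,c$$
of $\Q(y)$ satisfies $\Tr(\Theta/(2y-1))=0$, that is, $\Theta\in\Q$.

We show that this is impossible by comparing two 3-adic valuations. Since
$y(y-1)=3$, there are valuations $v_0,v_1$ of $\Q(\lambda)$ with $v_i(3)=1$,
$v_0(y)=1$ and $v_1(y-1)=1$. Put $\mu=v_i(m)$. Recall that
$v((1+\varepsilon)^n-1)=v(\varepsilon)+v(n)$ when $v(\varepsilon)>\frac12$, and note
that $(\lambda-\lambda^{-1})^2=y-1$.

For $v_0$, the first three factors of $\Theta$ have valuations $0,1,0$. From
$-\lambda^2=1-\lambda y$ we get $v_0((-\lambda^2)^{m/2}-1)=\mu+1$, hence
$v_0(c)=\pm(\mu+1)$. So $v_0(\Theta)\in\{\mu+2,-\mu\}$.

For $v_1$, the first three factors have valuations $0,0,\frac12$. One has
$(\lambda^3+1)^2=\lambda^3(y+5)$, where $y+5$ has norm 27 and $v_0(y+5)=0$. So
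$v_1(\lambda^3+1)=\frac32$. Since $\lambda^m=(-\lambda^3)^{m/3}$, we get
$v_1(c)=\mu+\frac12$. Therefore $v_1(\Theta)=\mu+1\neq v_0(\Theta)$, and
$\Theta\notin\Q$.
\qed

\section{The threefold of a chain}\label{secY}

Fix a chain. Extend it to all $j\in\Z$ by $L_{j+m}=h^*L_j$, $C_{j+m}=h^{-1}(C_j)$.
Choose Hermitian metrics on the $L_j$, and sections $\sigma_j$ of
$L_{j+1}\otimes L_j^{-1}$ with divisor $C_j$. We make these choices compatible with
$h^*$, and such that $|\sigma_j|\leq\frac12$. Since $C_j$ is smooth, so is the
threefold
$$U_j=\{(\xi,\eta)\in L_j^{-1}\oplus L_{j+1}\ |\ \xi\eta=\sigma_j\}\ .$$
Embed $U_j$ in the fibre product over $S$ of all the $\P^1$-bundles
$L_i\cup\{\infty\}$, $i\in\Z$, by the formulae
$$v_i=\sigma_{i-1}\cdots\sigma_{j+1}\,\eta\quad(i>j)\ ,\qquad
v_i^{-1}=\sigma_i\cdots\sigma_{j-1}\,\xi\quad(i\leq j)\ .$$
Let $\Y$ be the union of the images, with the product topology, and let
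$\pi:\Y\to S$ be the projection. The space $\Y$ is Hausdorff, $U_j$ is its open
subset $\{v_j\neq0,\ v_{j+1}\neq\infty\}$, and the transition maps are holomorphic.

The group $\C^*$ acts by multiplying all the $v_i$. Its fixed locus consists of the
curves $\{\xi=\eta=0\}\subset U_j$. The complement is the union of the principal
bundles $L_j^\times=\{v_j\neq0,\infty\}$ over $S$. The open sets $L_j^\times$ and
$L_{j+1}^\times$ coincide over $S\setminus C_j$. Finally, the shift
$(v_i)\mapsto(v_{i+m})$ is an automorphism $G$ of $\Y$ which covers $h$ and commutes
with $\C^*$.

\begin{pr}\label{Y}
The quotient $Y=\Y/\langle G\rangle$ is a compact complex threefold.
\begin{enumerate}
\item $Y/S^1$ is homeomorphic to the mapping torus
$M=(S\times\R)/\big((z,t)\sim(hz,t-m)\big)$.
\item The fixed locus $F$ of $S^1$ corresponds to
$\coprod_{j=0}^{m-1}C_j\times\{j+\frac12\}$, and $S^1$ acts freely outside $F$. The
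normal bundle of $C_j$ is the sum of two line bundles of the same degree, with
weights $1$ and $-1$.
\item $K_Y$ is flat.
\end{enumerate}
\end{pr}
\pf We have $|v_{i+1}|\leq\frac12|v_i|$. Hence the compact sets
$K_j=\{|v_j|\geq1\geq|v_{j+1}|\}$ cover $\Y$, and $K_i\cap K_j=\emptyset$ for
$|i-j|\geq2$. The union $K_{j-1}\cup K_j\cup K_{j+1}$ is a neighbourhood of $K_j$,
and $G(K_j)=K_{j-m}$. So $\langle G\rangle$ acts freely, properly and cocompactly.

On $K_j$ define
$$t=j+\frac{1-|\xi|}{2-|\xi|-|\eta|}\ .$$
Over a point $z\in S$, the $S^1$-orbits in $K_j$ are parameterized by the arc
$\{|\xi||\eta|=|\sigma_j(z)|\}$ in the unit square, and $t$ maps this arc bijectively
onto $[j,j+1]$. Thus $(\pi,t)$ induces a homeomorphism $\Y/S^1\to S\times\R$, which
proves 1.

The normal bundle of $C_j$ is the restriction of $L_j^{-1}\oplus L_{j+1}$. The
degrees of the summands differ by $(L_j+L_{j+1})\cdot C_j=L_{j+1}^2-L_j^2=0$. The
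rest of 2. is clear.

Let $\Omega$ be a non-zero holomorphic 2-form on $S$, and write
$h^*\Omega=\delta\Omega$, where $|\delta|=1$. The forms $\pi^*\Omega\wedge d\log v_j$
do not depend on local trivializations, and they agree on overlaps. Near a fixed
curve they are of the form (unit)$\cdot dz\wedge d\xi\wedge d\eta$, with $z$ a
coordinate along $C_j$. So they define a nowhere vanishing 3-form $\theta$ on $\Y$,
and $G^*\theta=\delta\theta$.
\qed

\section{Replacing elliptic curves by Hopf surfaces}\label{secX}

Let $x$ be a saddle point of $h$, of exact period $n$, whose orbit avoids
$C_0\cup\dots\cup C_{m-1}$. Then $\pi^{-1}(x)\simeq\C^*$. On this fibre $G^n$ is
multiplication by a number $e^{2\pi ic}$ of modulus less than 1, so $\im c>0$. The
image of the fibre in $Y$ is an elliptic curve $E$.

Let $e^{2\pi i\nu_1^0}$, $e^{2\pi i\nu_2^0}$ be the eigenvalues of $dh^n(x)$. Put
$\nu_a=\nu_a^0-k_a$, where $k_1,k_2$ are sufficiently large integers with
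$|k_1-k_2|\leq1$. We call
$$\kappa=-1-\nu_1-\nu_2$$
the {\it weight} of the construction. It can be any sufficiently large real number
with $e^{-2\pi i\kappa}=\delta^n$.

\subsection{A normal form}

\begin{lm}\label{normal}
For some $\varepsilon>0$ there is a holomorphic vector field
$$V=w\,\partial_w+\sum_{a=1}^2\big(\nu_az_a+F_a(z,w)\big)\partial_{z_a}
+\big(c+F_0(z,w)\big)u\,\partial_u$$
on $\{|z|<\varepsilon,\ |w|<2,\ u\in\C^*\}$, with $F_0=O(|z|)$ and
$F_1,F_2=O(|z|^2)$, which has the following property. The part
$\frac23<|w|<\frac32$ of this domain admits a $\C^*$-equivariant holomorphic
submersion to $Y$, which is constant along $V$ and maps the torus
$\{z=0,\ |w|=|u|=1\}$ bijectively onto $E$. Here $\C^*$ acts by multiplying $u$.
\end{lm}
\pf {\it Step 1: an annulus.} Let $\Z$ act on $\Y\times\C$ by
$(v,s)\mapsto(G^nv,s-1)$, and on $S\times\C$ by $(z,s)\mapsto(h^nz,s-1)$. The
function $w=e^{2\pi is}$ and the field $V=\frac1{2\pi i}\partial_s$ descend to the
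quotients. The projection of the first quotient to $Y$ is a submersion, constant
along $V$.

The pairs $(v,s)$ such that $v\in L_j^\times$ whenever $|j-nm\,\re s|\leq\frac12$
form an invariant open set. Its quotient is a principal $\C^*$-bundle over an open
neighbourhood of the curve $A=(\{x\}\times\C)/\Z\simeq\C^*$ in $(S\times\C)/\Z$. Over
$A$ this bundle has the fibre coordinate $u=ve^{2\pi ics}$. If $\tau_1,\tau_2$ are
eigencovectors of $dh^n(x)$, the $e^{2\pi i\nu_as}\tau_a$ form a frame of the
conormal bundle of $A$.

By Siu's theorem \cite{Si}, the Stein submanifold $A$ has a Stein neighbourhood.
There, by Cartan's Theorem B, $u$ extends, and the conormal frame is given by two
functions $z_1,z_2$ vanishing on $A$. Near $\{z=0,\ \frac13\leq|w|\leq3\}$ the
functions $(z,w,u)$ are coordinates, in which $V$ has the stated form. Its
coefficients $f_0,f_1,f_2$ are however only Laurent series in $w$. Since
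$c\notin\R$, every orbit of $w\partial_w+cu\partial_u$ in $(\C^*)^2$ meets the unit
torus exactly once, and these orbits are the points of $E$.

{\it Step 2: removing the negative powers of $w$.} We substitute $z_a+\varphi_a$
for $z_a$, and $ue^{\varphi_0}$ for $u$. Put $\nu_0=0$ and
$D_a=w\partial_w+\sum_b\nu_bz_b\partial_{z_b}-\nu_a$. The new coefficients $F_a$ are
determined by
\begin{equation}\label{fix}
F_a+D_a\varphi_a=f_a(z_1+\varphi_1,z_2+\varphi_2,w)
-\sum_{b=1}^2F_b\,\partial_{z_b}\varphi_a\ ,\qquad a=0,1,2\ .
\end{equation}
We work in the Banach algebra of series $\sum c_{I,l}z^Iw^l$, with norm
$\sum|c_{I,l}|2^{|l|}$. Consider triples $\psi=(\psi_a)$ in which $\psi_0$ has order
$\geq1$ in $z$, and $\psi_1,\psi_2$ have order $\geq2$. Split
$\psi_a=\psi_a^++\psi_a^-$ into the terms with $l\geq0$ and those with $l<0$. Set
$$F_a=\psi_a^+\ ,\qquad\varphi_a=D_a^{-1}\psi_a^-\ .$$
The operator $D_a$ multiplies $z^Iw^l$ by $l+\langle I,\nu\rangle-\nu_a$. For large
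$k_1,k_2$ this number has modulus at least $|I|$ on all the monomials of $\psi_a^-$.
Hence $\varphi_a$ and $\partial_{z_b}\varphi_a$ have norm at most $\|\psi_a\|$.

Now (\ref{fix}) is a fixed point equation for $\psi$. By rescaling $z$ we can make
the $f_a$ as small as we wish on $\{|z_b|\leq3,\ \frac13\leq|w|\leq3\}$. The first
term on the right is then small, with a small Lipschitz constant. The second term is
a bounded quadratic expression in $\psi$. So the right hand side is a contraction of
a small ball. Its fixed point gives functions $F_a$ which are holomorphic for
$|w|<2$, and a change of coordinates near $\{z=0,\ \frac12<|w|<2\}$ which is the
identity on $z=0$.
\qed

\subsection{The surgery}

A submanifold of real codimension 2 which is transverse to the complex orbits of $V$
inherits a complex structure from the local leaf spaces. Holonomy maps between such
submanifolds are holomorphic. For small $\rho>0$ consider
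$$R_0=\{|z|<\rho,\ |w|=1,\ |u|=1\}\ ,\qquad R_1=\{|z|=\rho,\ |w|<1,\ |u|=1\}\ .$$
They have the same boundary $S^3\times S^1\times S^1$.

Put $C=c+F_0$, and let $Z$ be the real vector field given by $(i\bar C/\im C)V$. It
spans the real line in $\C V$ which is tangent to $\{|u|=1\}$. The factor
$i\bar C/\im C$ has real part 1. If $k_1,k_2$ are large and $\rho$ is small, we get
\begin{equation}\label{flow}
Z\log|w|=1\ ,\qquad Z\log|z|\leq-1\qquad\hbox{for }|z|\leq\rho,\ |w|\leq1\ ,
\end{equation}
wherever the logarithms are defined. So $R_0$ and $R_1$ are transverse to $V$, and
they are complex threefolds. By Lemma \ref{normal}, $R_0$ is identified with a
tubular neighbourhood of $E$ in $Y$. Since $\{w=0\}$ is $V$-invariant,
$H=R_1\cap\{w=0\}$ is a complex hypersurface of $R_1$. It is diffeomorphic to
$S^3\times S^1$, hence a Hopf surface.

By (\ref{flow}), the flow of $Z$ defines a homeomorphism
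$\bar R_1\setminus H\to\bar R_0\setminus E$. It is the identity on the boundary and
it is biholomorphic in the interior. Therefore the compact Hausdorff space
$(Y\setminus R_0)\cup\bar R_1$ is a complex manifold, covered by the two open sets
$Y\setminus E$ and $R_1$. The circle acts on it holomorphically.

We perform this operation on $r\geq1$ distinct orbits given by Lemma \ref{orbits}, of
periods $n_1,\dots,n_r$. We fix a large real number $\kappa_0$ with
$e^{-2\pi i\kappa_0}=\delta$, and use the weights
\begin{equation}\label{weights}
\kappa_i=n_i\kappa_0\ .
\end{equation}
Let $X$ be the resulting threefold. With the obvious notation,
$$X\setminus\textstyle\bigcup H_i=Y\setminus\bigcup E_i\ .$$

\section{The invariants of the threefold}

In this section homology and cohomology have real coefficients.

\subsection{Betti numbers}

\begin{pr}\label{b}
One has $b_1(X)=0$, and $b_2(X)$, $b_3(X)$ are given by (\ref{betti}).
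\end{pr}
\pf By condition 1 and the Wang sequence, $M$ has the homology of $S^1\times S^4$.
The image of $E_i$ in $M$ is a circle $\gamma_i$ of degree $n_i$ over the base
circle. The quotient $M'=X/S^1$ is obtained by replacing a neighbourhood
$B^4\times S^1$ of each $\gamma_i$ with $S^3\times D^2$. The complement $M^\circ$ of
these neighbourhoods has $H_1=\R$ and $H_2=0$. Each $S^3\times D^2$ contributes a
2-cell, attached along a parallel of $\gamma_i$, and a 5-cell. So $b_1(M')=0$ and
$b_2(M')=r-1$.

The fixed locus $F$ consists of $m$ surfaces of codimension 3 in $M'$. They lie in
$M^\circ$, so they are null-homologous. Hence $b_1(M'\setminus F)=0$ and
$b_2(M'\setminus F)=r-1+m$. The circle bundle $X\setminus F\to M'\setminus F$ has
non-zero Euler class, since it restricts to the Hopf bundle on a sphere linking $F$.
The Gysin sequence gives $b_1(X\setminus F)=0$ and $b_2(X\setminus F)=r+m-2$. As $F$
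has codimension 4 in $X$, these are also the values for $X$. Finally $b_3$ is
determined by $2+2b_2-b_3=\chi(X)=\chi(F)$.
\qed

\subsection{Chern classes}

\begin{pr}\label{c}
One has $c_1(X)=0$ and $c_2(X)=0$.
\end{pr}
\pf Consider one of the surgeries. In the coordinates of Lemma \ref{normal}, the
multivalued form $\theta$ pulls back to
$$\Phi(z,w)\ \iota_V(dz_1\wedge dz_2\wedge d\log w\wedge d\log u)\ ,$$
where $\Phi$ is nowhere zero and has constant multiplicative monodromy. This form is
closed. Along $z=0$ this says that $w\partial_w\Phi=-(\nu_1+\nu_2)\Phi$. So
$w^{\nu_1+\nu_2}\Phi$ is constant on $z=0$, and it has a single-valued logarithm $B$.

The form $\epsilon=\iota_V(dz_1\wedge dz_2\wedge dw\wedge d\log u)$ is a smooth frame
of $K_X$ on $R_1$, and near the boundary $\theta=w^{\kappa}e^B\epsilon$. The flat
connection for which $\theta$ is parallel has there the connection form
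$-\kappa\,d\log w-dB$. We extend it over $R_1$ by $-\kappa\beta\,d\log w-d(\beta B)$,
where $\beta(|w|)$ is a cut-off function supported near the boundary. Its curvature
is $-\kappa\,d\beta\wedge d\log w$, and $\frac1{2\pi i}d\beta\wedge d\log w$ is a Thom
form of $H$. By (\ref{weights}),
$$c_1(K_X)=\sum\kappa_i[H_i]=\kappa_0\sum n_i[H_i]\ .$$
The generator of $H^1(M,\Z)$ pulls back to a class on $X\setminus\bigcup H_i$ which
takes the value $n_i$ on the meridian of $H_i$. Therefore $\sum n_i[H_i]=0$, and
$c_1(X)=0$.

For $c_2$ we use the localization formula \cite{AB}. Let $\alpha\in H^2(X)$. Since
$b_1(X)=0$, it lifts to an $S^1$-equivariant class. Let $\mathsf t$ be the generator
of $H^2(BS^1)$. By Proposition \ref{Y}, the normal bundle of $C_j$ has equivariant
Chern roots $\mathsf t+\omega_j$ and $-\mathsf t+\omega_j$, with the same
$\omega_j\in H^2(C_j)$. So its equivariant Euler class is $-\mathsf t^2$, and the
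equivariant class $c_2(X)$ also restricts to $-\mathsf t^2$ on $C_j$. Localization
gives
$$0=\int_X\alpha=-\mathsf t^{-2}\sum_j\alpha\cdot C_j\ ,\qquad
\int_Xc_2(X)\,\alpha=\sum_j\alpha\cdot C_j\ .$$
Hence $c_2(X)=0$ by Poincar\'e duality.
\qed

\subsection{Meromorphic functions}

\begin{pr}\label{a}
One has $a(X)=0$.
\end{pr}
\pf A non-constant meromorphic function would give uncountably many irreducible
compact surfaces in $X$. We show that there are at most countably many.

Let $D$ be such a surface, different from the $H_i$. By the Remmert--Stein theorem
the closure $D'$ of $D\setminus\bigcup H_i$ in $Y$ is a surface. The form
$\pi^*(\Omega\wedge\bar\Omega)$ descends to $Y$, and its class comes from $H^4(M)$.
This space is spanned by the dual of $\gamma_1$, whose pull-back is the dual of
$E_1$. In $Y$ the curve $E_1$ is homologous to a torus $\{z=z_0,\ |w|=|u|=1\}$ with
$|z_0|=\rho$. This torus lies in $Y\setminus\bigcup E_i$, so it has the same
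intersection number with $D'$ in $Y$ as with $D$ in $X$. The latter is zero, because
the torus bounds in $\bar R_1$. Therefore
$$\int_{D'}\pi^*(\Omega\wedge\bar\Omega)=0\ .$$
It follows that $\pi^*\Omega$ vanishes on the preimage $\tilde D\subset\Y$ of $D'$.
So $\tilde D$ is tangent to the fibres of $\pi$, and $\tilde D\cap L_j^\times$ is the
restriction of $L_j^\times$ to a possibly empty curve $A_j\subset S$. The curves
$A_j$ and $A_{j+1}$ agree outside $C_j$, and $A_{j+m}=h^{-1}(A_j)$.

Suppose that a component $\Gamma$ of some $A_j$ is different from all the $C_i$,
$i\in\Z$. Then it is a component of every $A_j$, so $h^k(\Gamma)\subset A_0$ for all
$k$. Thus $\Gamma$ is periodic, contradicting Lemma \ref{orbits}. Consequently $D'$ is
the closure of the image of $L_j^\times|_{C_i}$ for some pair $(i,j)\in\Z^2$.
\qed

\pf (of Theorem \ref{main}) We choose a chain by Proposition \ref{chains}. If
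$p\leq q$, we take a chain of length one whose curve has genus $q-p$, and $r=p+1$. If
$p>q$, we take a chain of $p-q+1$ rational curves, and $r=q+1$. In both cases
Proposition \ref{b} gives $b_1(X)=0$, $b_2(X)=p$ and $b_3(X)=2q$. The remaining
assertions are Propositions \ref{c} and \ref{a}.
\qed

\end{document}
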